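\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath,amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{criterion}{Extension criterion}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Sch}{\mathbf{Sch}(\R)}
\newcommand{\Pairs}{\mathbf{V}^2(\R)}
\newcommand{\HCat}{Ho\,\mathcal{C}}
\newcommand{\W}{\mathcal W}
\newcommand{\inv}{^{-1}}
\newcommand{\w}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}

\title[A short construction of the real weight complex]
{The weight complex for the classical homology of real algebraic varieties:
a short construction}
\author{Claude}
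\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of McCrory and Parusi\'nski that the weight
complex of a good compactification extends to a functor on all real algebraic
varieties, acyclic for generalized blowups and unique up to a unique
quasi-isomorphism. We describe their corner filtration by the vanishing of moments,
and we reduce its behavior under a blowup at infinity to a comparison of two spectral
sequences with two columns and the same limit.
\end{abstract}

\maketitle

McCrory and Parusi\'nski \cite{MP2} attach a filtered chain complex to a smooth real
variety $X$ with a good compactification $W$. They cut $W$ open along the divisor
$D=W\setminus X$, filter the $\Z_2$ chains of the resulting manifold with corners $X'$,
and apply the Deligne shift. Their main theorem \cite[Theorem 7.1]{MP2} says that this
\emph{weight complex} depends only on $X$, up to filtered quasi-isomorphism, and that it
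has a unique extension to singular varieties that is acyclic for generalized blowups.
We give a new proof of this statement, for the same filtered complex
(Theorem \ref{main}). As in \cite{MP2}, the last step is the general extension criterion
of Guill\'en and Navarro Aznar \cite{GN}. The work lies in verifying its hypotheses:
functoriality, and acyclicity for a smooth blowup of $W$, above all when the center is
contained in $D$.

Two observations make this verification short. First, the fibers of $X'\to W$ are affine
spaces over $\Z_2$, and a chain has filtration at least $p$ exactly when it is
orthogonal, fiber by fiber, to the polynomials of degree less than $p$. Morphisms are
affine on the fibers, so they preserve the filtration. Second, for a blowup with center
in $D$ one can remove the components of $D$ one at a time until $D$ is smooth. In that
case the spectral sequences before and after blowing up have only two columns on the
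second page. They can therefore be read off from their common limit $H_*(X)$, and no
differential has to be computed.

The real weight filtration was introduced by Totaro \cite{T} and developed for
Borel-Moore homology in \cite{MP1}. For classical homology, the proof in \cite{MP2} uses
dual cells to identify the first page of the spectral sequence with a Gysin complex,
computes the induced maps by minors of a matrix of multiplicities, and treats a center at
infinity by means of a further acyclic square of Gysin homomorphisms. Cirici and Guill\'en
\cite{CG}, who work with analytic spaces, also compute with Gysin complexes. Ruimy
\cite{R} derives the filtration from Bondarko's weight structure on Voevodsky's motives,
through a realization functor whose construction depends on the Milnor conjecture. None of
these steps occurs below. Apart from the extension criterion, we use only the basic
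properties of semialgebraic chains, Poincar\'e duality, and Deligne's lemma on the shift
of a filtration.

Several ingredients are borrowed. The definitions, the separation into two kinds of
centers, and the idea of an induction on the components of $D$ are those of \cite{MP2};
the last two go back to \cite[\S5]{GN}. The filtration of functions on a set of chambers
by their degree in Heaviside functions is due to Varchenko and Gelfand \cite{VG}, and Shaw
and Yuen \cite{SY} show that modulo $2$ its dual is the filtration given by the
augmentation ideal. On a single fiber of $X'\to W$ this is the classical duality of
Reed-Muller codes \cite[Chapter 13]{MS}.

In section \ref{smoothsection} we recall the weight complex and introduce the moments of
a chain. Section \ref{functorialitysection} proves functoriality and constructs the exact
sequence that removes a component of $D$. Section \ref{squaresection} records two standard
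facts about blowups of manifolds, which are applied to the two kinds of centers in sections
\ref{transversesection} and \ref{infinitysection}. The main theorem follows in section
\ref{extensionsection}.

A \emph{variety} is a reduced separated scheme of finite type over $\R$. Morphisms,
divisors and inclusions of subvarieties are understood in the sense of schemes, while
topological statements refer to real points. Homology $H_*$ has compact supports and
coefficients in $\Z_2$.

For a locally compact semialgebraic set $S$, let $C_*(S)$ be the complex of semialgebraic
chains \cite[Appendix]{MP1}, \cite[\S2]{MP3}. Passing from sets to characteristic
functions, we regard a $k$-chain as a semialgebraic function $c:S\to\Z_2$ that vanishes
off a set of dimension at most $k$. Two such functions are identified if they agree at
\emph{almost all} points, that is, off a semialgebraic set of dimension less than $k$.
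A proper continuous semialgebraic map $f$ induces a chain map, given for almost all $y$ by
the finite sum
$$
(f_*c)(y)=\sum_{f(x)=y}c(x).
$$
The boundary operator commutes with restriction to open semialgebraic subsets. Hence it
commutes with multiplication by a locally constant function and with pullback by a
semialgebraic double covering. The subcomplex $C^c_*(S)$ of chains with compact support
computes $H_*(S)$.


\section{The weight complex of a good compactification}\label{smoothsection}

A \emph{good pair} $(W,D)$ consists of a smooth projective variety $W$ and a reduced
divisor $D=\sum_{i\in I}D_i$ with simple normal crossings. The divisors $D_i$ are smooth,
but they may be disconnected or empty. We put $X=W\setminus D$ and
$D_J=\bigcap_{i\in J}D_i$ for $J\subset I$, with $D_\emptyset=W$. For $x\in W$ we put
$J(x)=\{i\ |\ x\in D_i\}$.

\subsection{The corner complex}
A \emph{chart} is a Zariski open set $U\subset W$ together with an equation $u_i$ of
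$D_i\cap U$ for every $i\in I$. The \emph{corner compactification} $\pi:X'\to W$ is given
over a chart by
\begin{equation}\label{chart}
\pi\inv U=\{(x,\eps)\in U\times\Z_2^I\ |\ (-1)^{\eps_i}u_i(x)\geq0
\text{ for all } i\in I\}.
\end{equation}
When $u_i$ is multiplied by a unit, the coordinate $\eps_i$ changes at the points where
that unit is negative. This is the space of \cite[\S1.1]{MP2}, written in local
trivializations of the line bundles of the $D_i$. It is a compact semialgebraic manifold
with corners, and $\pi$ identifies its interior with $X$. Thus $X$ is dense in $X'$ and
$H_*(X)=H_*(X')$.

The group $\Z_2^J$ acts freely on $\pi\inv D_J$ by translating the coordinates $\eps_i$,
$i\in J$. In particular the fiber $X'_x=\pi\inv(x)$ is an affine space under
$\Z_2^{J(x)}$. The \emph{corner filtration} \cite[\S1.2]{MP2} is the finite decreasing
filtration by the subcomplexes
$$
F^pC_*(X')=\sum_{|J|\geq p}\{c\in C_*(\pi\inv D_J)\ |\ c\text{ is invariant under }\Z_2^J\}.
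$$
(For $p\geq0$ the terms with $|J|=p$ contain the others.) We write $\Gr^p=F^p/F^{p+1}$.

\subsection{The moments of a chain}
Choose a semialgebraic section $\sigma$ of $\pi$, with no requirement of continuity. It
gives each fiber an origin, and so it defines semialgebraic functions $e_i:X'\to\Z_2$ by
$e_i(z)=\eps_i(z)-\eps_i(\sigma\pi z)$, in any chart. The function $e_i$ vanishes off
$\pi\inv D_i$, and the $e_i$ with $i\in J(x)$ are affine coordinates on $X'_x$. Let
$e_J=\prod_{i\in J}e_i$. The \emph{moments} of $c\in C_k(X')$ are the chains
$$
m_J(c)=\pi_*(e_Jc)\in C_k(D_J),\qquad J\subset I.
$$

\begin{prop}\label{moments}
For $c\in C_k(X')$ the following conditions are equivalent:
\begin{enumerate}
\item $c\in F^pC_k(X')$;
\item $m_J(c)=0$ whenever $|J|<p$;
\item for almost all $x\in W$, we have $\sum_{z\in X'_x}h(z)c(z)=0$ for every polynomial
function $h:X'_x\to\Z_2$ of degree less than $p$.
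\end{enumerate}
Moreover, the moments of order $p$ give an isomorphism of complexes
\begin{equation}\label{graded}
(m_J)_{|J|=p}:\Gr^pC_*(X')\longrightarrow\bigoplus_{|J|=p}C_*(D_J).
\end{equation}
\end{prop}

\begin{proof}
On each fiber the $e_J$ with $|J|<p$ span the polynomial functions of degree less than $p$.
So (2) and (3) are equivalent. Since every function on a fiber is polynomial, we also see
that a chain is determined by its moments.

Let $c$ be a $\Z_2^J$-invariant chain of $\pi\inv D_J$, and let $|K|<|J|$. Pick
$i\in J\setminus K$. Changing $\eps_i$ is an involution of each fiber over $D_J$ that has
no fixed point and preserves $e_Kc$. Hence $m_K(c)=0$. Thus (1) implies (2).

For $a\in C_k(D_J)$, let $s_J(a)$ be the chain equal to $a(x)$ on $\sigma(x)+\Z_2^J$ for
$x\in D_J$, and to zero elsewhere. It belongs to $F^{|J|}$. The sum of $e_K$ over
$\sigma(x)+\Z_2^J$ is $2^{|J\setminus K|}$ if $K\subset J$, and is zero otherwise.
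Therefore $m_Js_J(a)=a$, and $m_Ks_J(a)=0$ for $K\neq J$. It follows that the moments can
be prescribed arbitrarily, and that $c=\sum_Js_Jm_J(c)$ for every $c$. So (2) implies (1),
and \eqref{graded} is bijective.

Finally, let $c\in F^p$ and $|J|=p$. Over a chart, the function
$\eps_J=\prod_{i\in J}\eps_i$ differs from $e_J$ on each fiber by a polynomial of degree
less than $p$. By (3), $m_J(c)=\pi_*(\eps_Jc)$ on the chart, and the same holds for
$\partial c\in F^p$. As $\eps_J$ is locally constant, $\partial m_J(c)=m_J(\partial c)$.
\end{proof}

The inverse of \eqref{graded} is the isomorphism of \cite[Proposition 1.8]{MP2}.

\subsection{The Deligne shift}
We denote the first two pages of the spectral sequence of the corner filtration by
$$
G^p(W,D)=H_*(\Gr^pC_*(X')),\qquad A^p(W,D)=H^p(G^*(W,D),d).
$$
The differential $d:H_k(\Gr^p)\to H_{k-1}(\Gr^{p+1})$ is induced by $\partial$. Both pages
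vanish unless $0\leq p\leq|I|$.

The \emph{weight complex} $\W C_*(X')$ of \cite[\S1.3]{MP2} is $C_*(X')$ with the
increasing filtration
$$
\W_sC_k(X')=\{c\in F^{-s-k}C_k(X')\ |\ \partial c\in F^{-s-k+1}C_{k-1}(X')\}.
$$
Such a chain $c$ has a class in $H_k(\Gr^{-s-k})$. Deligne's lemma
\cite[Proposition 1.3.4]{D}, which holds for any filtered complex, says that the resulting
natural map
\begin{equation}\label{shift}
\bigoplus_s\W_sC_*(X')/\W_{s-1}C_*(X')\longrightarrow G^*(W,D)
\end{equation}
is a quasi-isomorphism.

\begin{lem}\label{twocolumns}
Let $N=\ker[H_*(X)\to H_*(W)]$. If $A^p(W,D)=0$ for all $p\geq2$, for instance if $|I|=1$,
then there are natural isomorphisms
$$
A^0(W,D)\cong H_*(X)/N,\qquad A^1(W,D)\cong N.
$$
\end{lem}

\begin{proof}
From the second page on, the differentials raise $p$ by at least $2$, so they vanish.
Hence $A^p=\Gr^pH_*(X')$ for the induced filtration of $H_*(X')=H_*(X)$, and
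$F^2H_*(X')=0$. By \eqref{graded} with $p=0$, the map $\pi_*$ identifies $C_*(X')/F^1$
with $C_*(W)$. Thus $F^1H_*(X')=N$.
\end{proof}


\section{Functoriality}\label{functorialitysection}

A \emph{morphism of good pairs} $f:(\w W,\w D)\to(W,D)$ is a morphism $f:\w W\to W$ such
that $f\inv D\subset\w D$. Objects attached to the source are marked with a tilde.

\begin{prop}\label{functor}
The restriction $f:\w X\to X$ has a unique continuous extension $f':\w X'\to X'$. This
extension is semialgebraic, and $f'_*$ preserves the corner filtration.
\end{prop}

\begin{proof}
Take charts about a real point of $\w W$ and about its image. The function $u_j\circ f$ is
invertible off $\w D$, and the local rings of $\w W$ are factorial. So after shrinking the
first chart we have
$$
u_j\circ f=w_j\prod_i\w u_i^{\,a_{ij}},
$$
with $a_{ij}\geq0$ and $w_j$ a unit. Write the sign of $w_j(x)$ as $(-1)^{\delta_j(x)}$,
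and set
\begin{equation}\label{affine}
f'(x,\eps)=(f(x),\eta),\qquad \eta_j=\delta_j(x)+\sum_ia_{ij}\eps_i.
\end{equation}
The point $(f(x),\eta)$ satisfies the inequalities \eqref{chart}, and $\delta_j$ is locally
constant. Thus \eqref{affine} is a continuous semialgebraic extension of $f$ over the chart.
Since $\w X$ is dense in $\w X'$, such extensions are unique, and so they glue.

By \eqref{affine} the map $f':\w X'_x\to X'_{f(x)}$ is affine. Let $c\in F^pC_k(\w X')$.
For almost all $y\in W$, and every polynomial $h$ of degree less than $p$ on $X'_y$,
$$
\sum_{z\in X'_y}h(z)\,(f'_*c)(z)=\sum_{f(x)=y}\ \sum_{z\in\w X'_x}h(f'z)\,c(z)=0.
$$
Indeed, $h\circ f'$ has degree less than $p$ on $\w X'_x$, and the points $x$ excluded in
Proposition \ref{moments}(3) have an image of dimension less than $k$. Hence
$f'_*c\in F^pC_k(X')$.
\end{proof}

By uniqueness $(f\circ g)'=f'\circ g'$. So the weight complex and the pages $G$ and $A$ are
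functors of good pairs. Taking for $f$ the identity of $W$, we see that they do not depend
on the way $D$ is written as a sum of smooth divisors.

\begin{rem}
In \cite[\S3]{MP2} functoriality is also established for regular maps of the sets of real
points. The main theorem involves only morphisms of schemes.
\end{rem}

\begin{prop}\label{removal}
Let $(W,D)$ be a good pair, let $v\in I$, and write $D=B+V$ with $V=D_v$. There is an exact
sequence of complexes
\begin{equation}\label{sequence}
0\to G^{*-1}(V,B\cap V)\to G^*(W,D)\to G^*(W,B)\to0.
\end{equation}
It is natural for morphisms $f:(\w W,\w B+\w V)\to(W,B+V)$ such that $f\inv B\subset\w B$
and the divisor $f^*V-\w V$ is supported in $\w B$.
\end{prop}

\begin{proof}
Let $Z'$ be the corner compactification of $(W,B)$. By \eqref{chart}, the part $V'$ of $Z'$
over $V$ is the corner compactification of $(V,B\cap V)$. The map $q:X'\to Z'$ that forgets
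$\eps_v$ is a double covering over $V'$. Pulling back by this covering gives a chain map
$t:C_*(V')\to C_*(q\inv V')\subset C_*(X')$.

Compute moments on $Z'$ and $V'$ with the section $q\sigma$. The functions $e_i$, $i\neq v$,
factor through $q$, while $e_v$ takes each of the values $0$, $1$ once on every fiber of $q$
over $V'$. So for $v\notin J$,
$$
m_J(q_*c)=m_J(c),\qquad m_J(ta)=0,\qquad m_{J\cup\{v\}}(ta)=m_J(a).
$$
Therefore $t(F^{p-1})\subset F^p$. Under \eqref{graded}, $t$ becomes the inclusion of the
summands whose index contains $v$, and $q_*$ becomes the projection onto the other summands.
Taking homology gives \eqref{sequence}.

Now let $f$ be as stated. Then $f(\w V)\subset V$, so $f$ induces morphisms of all three
pairs, and they commute with $q$ by functoriality. At a point of $\w V$, the equation of
$\w V$ has exponent $1$ in $u_v\circ f$ and exponent $0$ in $u_j\circ f$ for $j\neq v$. By
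\eqref{affine}, $f'$ maps each two-point fiber of $\w q$ over $\w V'$ bijectively onto a
fiber of $q$. The formula for the pushforward then gives $f'_*\,\w t=t\,(f|\w V)'_*$.
\end{proof}


\section{Blowups of compact manifolds}\label{squaresection}

The following facts are standard; for the first see also \cite[Proposition 4.2]{MP2}.

\begin{lem}\label{manifold}
Let $b:\w M\to M$ be the blowup of a closed smooth manifold along a nowhere dense closed
submanifold $Y$, and let $E=b\inv Y$.
\begin{enumerate}
\item The sequence $0\to H_*(E)\to H_*(Y)\oplus H_*(\w M)\to H_*(M)\to0$ is exact.
\item If $U\subset M\setminus Y$ is open, the inclusions $j:U\to M$ and
$\tilde\jmath:U\to\w M$ have the same kernel in homology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b^!:H_*(M)\to H_*(\w M)$ be Poincar\'e dual to the pullback in cohomology. Since
$b_*[\w M]=[M]$, the projection formula shows that $b_*b^!$ is the identity. The isomorphism
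$H_*(\w M,E)\cong H_*(M,Y)$ yields a long exact Mayer-Vietoris sequence, and this breaks up
into the sequences (1) because $b_*$ is surjective.

The maps $j_*$ and $\tilde\jmath_*$ are Poincar\'e dual to extension by zero of classes in
$H^*_c(U)$. As $b\inv U\to U$ is a homeomorphism, this gives $\tilde\jmath_*=b^!j_*$. We also
have $j_*=b_*\tilde\jmath_*$, and (2) follows.
\end{proof}

In the next two sections $(W,D)$ is a good pair, and $Y$ is a nowhere dense smooth closed
subvariety of $W$ that has \emph{normal crossings} with $D$. This means that at each point of
$Y$ there is a regular system of parameters in which $Y$ and the $D_i$ through that point
are coordinate subspaces. Let $b:\w W\to W$ be the blowup along $Y$, with exceptional divisor
$E$, and let $\w D$ be the reduced inverse image of $D$. Then $b:(\w W,\w D)\to(W,D)$ is a
morphism of good pairs.


\section{Blowup along a transverse center}\label{transversesection}

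The \emph{simple filtered complex} of a commutative square of filtered complexes is its total
complex, filtered term by term \cite[\S1]{MP1}. The square is \emph{acyclic} if this complex
is filtered quasi-isomorphic to zero, that is, if its graded pieces are acyclic.

\begin{thm}\label{transverse}
If no component of $Y$ lies in $D$, the weight complexes of the good pairs
$$
\begin{CD}
(E,\w D\cap E)@>>>(\w W,\w D)\\
@VVV @VVbV\\
(Y,D\cap Y)@>>>(W,D)
\end{CD}
$$
form an acyclic square.
\end{thm}

\begin{proof}
The parameters that define the $D_i$ are not among those that define $Y$, so $Y$ is transverse
to every $D_J$. Hence the divisor of each pair is the sum of the pullbacks of the $D_i$, and
$b\inv D_J$ is the blowup of $D_J$ along $Y\cap D_J$. By \eqref{chart} the four corner
compactifications are pullbacks of $X'\to W$. Give them the pullbacks of the section $\sigma$.
Then the four maps preserve the functions $e_i$, so they commute with the moments. By
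\eqref{graded}, the sequence
$$
0\to G^p(E,\w D\cap E)\to G^p(Y,D\cap Y)\oplus G^p(\w W,\w D)\to G^p(W,D)\to0
$$
is the direct sum, over $|J|=p$, of the sequences of Lemma \ref{manifold}(1) for the blowups
$b\inv D_J\to D_J$. It is therefore exact for every $p$, and so the square of complexes $G^*$
has an acyclic total complex. Now apply the natural quasi-isomorphism \eqref{shift}.
\end{proof}


\section{Blowup along a center at infinity}\label{infinitysection}

\begin{thm}\label{infinity}
If $Y$ is contained in one of the divisors $D_i$, then $b'_*:\W C_*(\w X')\to\W C_*(X')$ is a
filtered quasi-isomorphism.
\end{thm}

\begin{proof}
Say $Y\subset D_0$. Then $\w X=X$ and $\w D=E+\sum_i\widehat D_i$, where a hat denotes the strict
transform. By \eqref{shift} we must show that $b_*:A^*(\w W,\w D)\to A^*(W,D)$ is an isomorphism.
We use induction on $|I|$, allowing $Y$ to be disconnected or empty.

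Suppose first that $D=D_0$, so that $\w D=\widehat D+E$. We claim that $A^2(\w W,\w D)=0$.
Removing $E$ by Proposition \ref{removal}, we get an exact sequence
$$
A^1(E,\widehat D\cap E)\to A^2(\w W,\w D)\to A^2(\w W,\widehat D)=0.
$$
By Lemma \ref{twocolumns} the first group is the kernel of
$H_*(E\setminus\widehat D)\to H_*(E)$. In terms of normal bundles,
$$
E\setminus\widehat D=\proj(N_{Y/W})\setminus\proj(N_{Y/D}),
$$
which is a bundle of affine spaces over $Y$. So the composition
$H_*(E\setminus\widehat D)\to H_*(E)\to H_*(Y)$ is an isomorphism, and the kernel is zero. This
proves the claim.

Lemma \ref{twocolumns} now applies to both pairs. It expresses their pages $A^*$, naturally, in
terms of $H_*(X)$ and the kernels of $H_*(X)\to H_*(\w W)$ and $H_*(X)\to H_*(W)$. The map $b$ is
the identity on $X$, and the two kernels are equal by Lemma \ref{manifold}(2). Hence $b_*$ is an
isomorphism.

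Suppose next that $|I|>1$. Write $D=B+V$ with $V=D_v$, $v\neq0$. Since $Y\subset B$, the reduced
inverse image $\w B$ of $B$ contains $E$. Thus $\w D=\w B+\widehat V$, and $b^*V-\widehat V$ is
supported in $\w B$. Proposition \ref{removal} gives a map of short exact sequences
$$
\begin{CD}
G^{*-1}(\widehat V,\w B\cap\widehat V)@>>>G^*(\w W,\w D)@>>>G^*(\w W,\w B)\\
@VVV @VVV @VVV\\
G^{*-1}(V,B\cap V)@>>>G^*(W,D)@>>>G^*(W,B).
\end{CD}
$$
The right arrow comes from the blowup of $(W,B)$ along $Y\subset D_0$. The left arrow comes from
the blowup of $(V,B\cap V)$ along $Y\cap V\subset D_0\cap V$, a smooth center that has normal
crossings with $B\cap V$. Both divisors are indexed by $I\setminus\{v\}$, so both arrows are
quasi-isomorphisms by induction. By the five lemma, so is the middle arrow.
\end{proof}

\begin{example}
Let $D$ be a line in $W=\proj^2$ and let $Y$ be a real point of $D$. Then $G^2(W,D)=0$, whereas
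$G^2(\w W,\w D)=H_0(\widehat D\cap E)=\Z_2$. Thus the theorem fails for the corner filtration
before the shift. The extra class disappears on the second page because the circle $E$ minus a
point is contractible.
\end{example}


\section{Extension to arbitrary varieties}\label{extensionsection}

Let $\Sch$ be the category of varieties. An \emph{acyclic square} in $\Sch$ is a cartesian square
\begin{equation}\label{acyclic}
\begin{CD}
\w Y@>>>\w X\\
@VVV @VVgV\\
Y@>>>X
\end{CD}
\end{equation}
in which $Y\to X$ is a closed immersion, and $g$ is proper and is an isomorphism over
$X\setminus Y$.

Let $\Pairs$ be the category of good pairs, now written $(W,X)$ as in \cite{GN} and \cite{MP2}. An
\emph{elementary acyclic square} in $\Pairs$ has the form
\begin{equation}\label{elementary}
\begin{CD}
(E,E\cap b\inv X)@>>>(\w W,b\inv X)\\
@VVV @VVbV\\
(Y,Y\cap X)@>>>(W,X),
\end{CD}
\end{equation}
where $b$ is the blowup along a smooth center $Y$ that has normal crossings with $W\setminus X$,
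and $E=b\inv Y$. In order to include pairs such as $(Y,\emptyset)$, one allows components of $W$
that do not meet $X$. We discard such components before forming $X'$. This is compatible with
morphisms, because a morphism of pairs preserves the closures of the open parts.

Let $\mathcal C$ be the category of bounded complexes of $\Z_2$ vector spaces with a bounded
increasing filtration, and let $\HCat$ be obtained by inverting the filtered quasi-isomorphisms.
By Proposition \ref{functor} we have a functor
$$
\mathbf F:\Pairs\to\mathcal C\to\HCat,\qquad \mathbf F(W,X)=\W C_*(X').
$$
Both $\mathcal C$ and the category of unfiltered bounded complexes are homological descent
categories \cite[(1.7.5), (1.7.2)]{GN}. A functor with values in the localization $Ho\,\mathcal D$
of such a category $\mathcal D$ is \emph{$\mathbf\Phi$-rectified} if it comes with compatible lifts
to diagrams of finite orderable type \cite[(1.6.5)]{GN}; this gives a meaning to the simple complex
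of the image of a square. A functor that factors through $\mathcal D$ is canonically
$\mathbf\Phi$-rectified.

\begin{criterion}[{Guill\'en and Navarro Aznar \cite[Theorem $(2.3.6)^{op}$]{GN}}]
Let $\mathcal D$ be a homological descent category, and let $\mathbf G:\Pairs\to Ho\,\mathcal D$ be a
covariant $\mathbf\Phi$-rectified functor such that
\begin{enumerate}
\item[(F1)] $\mathbf G$ takes finite disjoint unions to sums, and
\item[(F2)] the image of every square \eqref{elementary} has an acyclic simple complex.
\end{enumerate}
Then there is a $\mathbf\Phi$-rectified functor $\mathbf G':\Sch\to Ho\,\mathcal D$, with a natural
isomorphism $\mathbf G'(X)\cong\mathbf G(W,X)$, for which the image of every square \eqref{acyclic}
has an acyclic simple complex. This extension is unique up to a unique isomorphism.
\end{criterion}

\begin{thm}[{McCrory and Parusi\'nski \cite[Theorem 7.1]{MP2}}]\label{main}
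There exists a covariant $\mathbf\Phi$-rectified functor $\W C_*:\Sch\to\HCat$ with the following
properties.
\begin{enumerate}
\item $\W C_*(X)\cong\mathbf F(W,X)$, naturally in $(W,X)\in\Pairs$.
\item The image under $\W C_*$ of every acyclic square \eqref{acyclic} has an acyclic simple filtered
complex.
\end{enumerate}
These properties determine $\W C_*$ up to a unique quasi-isomorphism.
\end{thm}

\begin{proof}
The functor $\mathbf F$ factors through $\mathcal C$, and it satisfies (F1) by construction. To check
(F2) we may suppose that $Y$ is irreducible, since the components of $Y$ can be blown up in succession
and a composite of acyclic squares of complexes is acyclic. If $Y$ is a component of $W$, or lies in a
discarded component, then (F2) follows from (F1). Otherwise there are two cases. If $Y$ meets $X$, then
(F2) is Theorem \ref{transverse}. If it does not, then $Y$ lies in some $D_i$, the functor $\mathbf F$
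vanishes on the left column of \eqref{elementary}, and (F2) is Theorem \ref{infinity}. So the extension
criterion applies to $\mathbf F$.
\end{proof}

By (1), the weight complex of a smooth variety is independent of the good compactification. Finally, the
uniqueness argument of \cite{MP1}, \cite{MP2} shows that the extended complex filters classical homology.

\begin{prop}
For every variety $X$ there is a natural isomorphism $H_*(\W C_*(X))\cong H_*(X)$.
\end{prop}

\begin{proof}
For a good pair, the inclusion $C^c_*(X)\to C_*(X')$ is a natural quasi-isomorphism. For a square
\eqref{acyclic}, the map
$$
g_*:C^c_*(\w X)/C^c_*(\w Y)\to C^c_*(X)/C^c_*(Y)
$$
is an isomorphism: as $g$ is proper, both sides consist of the chains of $X\setminus Y$ whose support is
relatively compact in $X$. So $C^c_*$ is an extension of the unfiltered functor $(W,X)\mapsto C_*(X')$ in
the sense of the criterion. Forgetting the filtration of $\W C_*$ gives another, and by uniqueness the two
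are isomorphic.
\end{proof}


\end{document}
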